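\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pa{\partial}
\def\pt{\partial_t}
\def\tp{\tilde\partial}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\La{\Lambda}
\def\ls{\lesssim}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cX{\mathcal X}
\def\tV{\tilde V}
\def\Uw{U^{\rm w}}
\def\re{\operatorname{Re}}
\def\jb#1{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Rotating Shallow Water System without Spatial Decay]{Global Solutions of the Two Dimensional Inviscid Rotating Shallow Water System without Spatial Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating Shallow Water system; Klein-Gordon equations; nonlocalized data; global existence; lifespan.}
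\subjclass{35L45 (Primary) 35L60, 76U60 (Secondary)}

\begin{abstract}
We show that all small $H^s(\R^2)$ data with zero relative vorticity, $s>11$, generate global solutions of the inviscid Rotating Shallow Water system, and that these solutions scatter in $H^s$. No weighted norm is involved. The logarithmic loss in the endpoint Strichartz estimate is avoided by a bilinear estimate, which we derive from a minimal velocity bound for the high frequencies. For small localized data with relative vorticity of size $\ep$, we prove that the lifespan is at least of order $\ep^{-1}\log\log(1/\ep)$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Rotating Shallow Water (RSW) system describes a thin layer of fluid under gravity and the Coriolis force. It is a basic model for large scale flows in the ocean and the atmosphere (\cite{Pedlosky}). With the physical constants set to one, the height $1+\rho$ and the velocity $u=(u_1,u_2)$ satisfy, on $\R^2$,
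\be\label{RSW}
\begin{split}
\pt\rho+\nabla\cdot(\rho u)+\nabla\cdot u&=0,\\
\pt u+u\cdot\nabla u+\nabla\rho+u^\perp&=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{split}
\ee
where $u^\perp=(-u_2,u_1)$. The relative vorticity $\theta:=\pa_1u_2-\pa_2u_1-\rho$ obeys
\be\label{theta}
\pt\theta+\nabla\cdot(\theta u)=0,
\ee
so it vanishes for all time if it vanishes initially.

We write $\jb x=(1+|x|^2)^{1/2}$, $D=-i\nabla$, $\La=\jb D$, and $\|f\|_{H^{l,k}}=\|\jb x^k\La^lf\|_{L^2}$. The space $L^q([0,T];L^r(\R^2))$ is abbreviated to $L^qL^r$. Implicit constants depend only on the regularity index.

\begin{theorem}\label{main}
Let $s>11$. There are $\delta_0,C>0$, depending only on $s$, with the following property. If
\[
\rho_0=\pa_1u_{2,0}-\pa_2u_{1,0},\qquad\|(\rho_0,u_0)\|_{H^s}=\delta<\delta_0,
\]
then \eqref{RSW} has a unique solution $(\rho,u)\in C([0,\infty);H^s)$, and
\[
\sup_{t\ge0}\|(\rho,u)(t)\|_{H^s}+\|(\rho,u)\|_{L^3([0,\infty);W^{5,\infty})}\le C\delta.
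\]
Moreover, the linearized system has a solution $(\rho^\infty,u^\infty)\in C([0,\infty);H^s)$ with zero relative vorticity such that
\[
\lim_{t\to\infty}\|(\rho,u)(t)-(\rho^\infty,u^\infty)(t)\|_{H^s}=0.
\]
\end{theorem}

This follows from Theorems \ref{global} and \ref{asym} below.

Global existence with zero relative vorticity was first proved by Cheng and Xie \cite{CX}, for $u_0$ small in $H^{k+2,k}$ with $k\ge52$. Their bound on the highest norm grows with time, and their solutions approach free ones in $H^{k-15}$ at the rate $t^{-1}$. Theorem \ref{main} removes the weight altogether, lowers the regularity, bounds the highest norm uniformly, and gives scattering in the space of the data. It asserts no rate of convergence, and we do not expect the threshold $11$ to be sharp.

As observed in \cite{CX}, the problem is of quasilinear Klein-Gordon type. In two dimensions, global results for such problems go back to works such as \cite{OTT,DFX}, and to \cite{IP,LW} for the Euler-Poisson system. All of these assume spatial decay. The closest result to ours is due to Hou and Yin \cite{HY}, who adapted the method of Zheng \cite{Zheng} to scalar quadratic quasilinear Klein-Gordon equations. For data of size $\delta$ in $H^{12}\times H^{11}$ they obtain the lifespan $\exp(c/\delta^2)$. For global existence they need $H^{13}\times H^{12}$ and a weight $\jb x^\alpha$ with $\alpha>0$. The obstruction at $\alpha=0$ is that the energy estimate involves the $L^2L^\infty$ norm of the solution, and the corresponding Strichartz estimate loses a factor $(\log T)^{1/2}$. Ifrim and Tataru \cite{IT} conjectured that localization is unnecessary for cubic quasilinear dispersive flows in two dimensions, and proved this for Schr\"odinger flows. Ifrim, Pineau and Tataru \cite{IPT} recently treated gravity water waves. To our knowledge, Theorem \ref{main} is the first such result for a two dimensional quasilinear system with Klein-Gordon dispersion.

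We use the normal forms of Shatah \cite{Shatah}, in a bounded version akin to the modified energies of \cite{HITW}, and we combine them with Strichartz estimates as in \cite{Zheng,HY}. From \cite{IT} we take the idea of estimating quartic errors by bilinear $L^2L^2$ norms. In \cite{IT,IPT} such norms are controlled by interaction Morawetz identities. We proceed differently. A low frequency Klein-Gordon kernel fails to be integrable in time only strictly inside the light cone, and high frequency waves cannot stay there. We quantify the latter fact by a minimal velocity estimate in the spirit of Sigal and Soffer \cite{SS}, using a convex observable of the type introduced by Graf \cite{Graf}. Schur's test then gives the bilinear bound.

Our second result concerns nonzero relative vorticity.

\begin{theorem}\label{life}
Let $k\ge52$. There are $\delta_0,c_*>0$, depending only on $k$, such that if
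\[
\delta:=\|(\rho_0,u_0)\|_{H^{k+1,k}}<\delta_0,\qquad
\ep:=\|\pa_1u_{2,0}-\pa_2u_{1,0}-\rho_0\|_{H^2}>0,
\]
then \eqref{RSW} has a unique classical solution for
\[
0\le t\le c_*\,\ep^{-1}\log\log(1/\ep).
\]
\end{theorem}

Under the same hypotheses, \cite[Theorem 1.2]{CX} gives the lifespan $C_1\ep^{-1/(1+C_2\delta)}$. Theorem \ref{life} removes the loss in the exponent. It also passes the scale $\ep^{-1}$, which was reached for related models in \cite{IL,HY2}. The double logarithm arises as in the two dimensional incompressible limit (see \cite{HS}), although here the waves keep a fixed size as $\ep\to0$. This theorem retains the weights, because its proof uses the decay estimate of \cite{CX}.

Section 2 reformulates the system and states two normal forms. Section 3 contains the local theory and the linear estimates. Theorems \ref{main} and \ref{life} are proved in Sections 4 and 5. The normal forms are constructed in the Appendix.

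\section{Reformulation of the Problem}

As in \cite{CX}, put $m=2(\sqrt{1+\rho}-1)$, so that $\rho=m+m^2/4$. For $U=(U^0,U^1,U^2):=(m,u)$, system \eqref{RSW} becomes the symmetric hyperbolic system
\be\label{sys}
\pt U+LU=Q(U,U),
\ee
where
\begin{gather*}
LU=(\nabla\cdot u,\nabla m+u^\perp),\qquad KU=(0,u^\perp),\\
Q(U,U')=-u\cdot\nabla U'-\tfrac12m(L-K)U'.
\end{gather*}
The symbol of $L$ is skew-Hermitian with eigenvalues $0,\pm i\jb\xi$. The spectral projections
\[
\Pi_0=I+\La^{-2}L^2,\qquad\Pi_\pm=-\tfrac12(\La^{-2}L^2\pm i\La^{-1}L)
\]
have smooth symbols of order zero. Set $W^\pm=\Pi_\pm U$, $W=W^++W^-=2\re W^+$ and $Y=\Pi_0U$.

\begin{lemma}\label{modes}
With $\nabla^\perp=(-\pa_2,\pa_1)$, we have
\be\label{WY}
(\pt\pm i\La)W^\pm=\Pi_\pm Q(U,U),\qquad Y=-(1,\nabla^\perp)\La^{-2}\big(\theta+\tfrac14m^2\big).
\ee
\end{lemma}

\begin{proof}
The first identity follows from $L\Pi_\pm=\pm i\La\Pi_\pm$. The kernel of $L$ consists of the vectors $(f,\nabla^\perp f)$. The orthogonal projection of $U$ onto it is given by $\La^2f=m-(\pa_1u_2-\pa_2u_1)=-\theta-m^2/4$.
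\end{proof}

The letters $\la,\mu,\nu$ range over $\{1,2,4,\dots\}$. Fix a radial $\varphi\in C_c^\infty$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\psi_1=\varphi$ and $\psi_\la=\varphi(\cdot/\la)-\varphi(2\cdot/\la)$ for $\la\ge2$. We write $f_\la=\psi_\la(D)f$ and $\tilde\psi_\la=\sum_{\la/2\le\nu\le2\la}\psi_\nu$.

Following \cite{Tao}, $\cL$ stands for any time independent multilinear operator
\[
\cL(f_1,\dots,f_n)(x)=\int k(dy)\,[f_1(x-y_1),\dots,f_n(x-y_n)],
\]
where $k$ is a tensor valued measure of total variation $\ls1$. These operators obey H\"older's inequality, and the class is closed under composition. For a weight $w$ depending on the frequencies, we abbreviate
\[
\cQ_\la[w]=\sum_{\substack{\mu_1\le\mu_2\\ \mu_2\gtrsim\la}}w\,\cL(U_{\mu_1},U_{\mu_2}),\qquad
\cC_\la[w]=\sum_{\substack{\mu_1\le\mu_2\le\mu_3\\ \mu_3\gtrsim\la}}w\,\cL(U_{\mu_1},U_{\mu_2},U_{\mu_3}),
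\]
where $\cL$ may change from term to term. For instance, if $\theta=0$, then
\be\label{QY}
Q(U,U)_\la=\cQ_\la[\mu_2],\qquad Y_\la=\la^{-1}\cQ_\la[1].
\ee

The first normal form has constant coefficients but loses derivatives.

\begin{proposition}\label{NF1}
Let $U$ solve \eqref{sys} with $\theta=0$. For each $\la$ there is a function $Z_\la$, with Fourier support in that of $\psi_\la$, such that
\[
Z_\la=W^+_\la+\cQ_\la[\mu_1^3\mu_2],\qquad(\pt+i\La)Z_\la=\cC_\la[\mu_2^3\mu_3^2].
\]
\end{proposition}

The second one keeps the principal part of the nonlinearity on the left. Let $\la\ge2^{10}$ and $\la_*:=2^{-10}\la$. Fix a smooth $0\le\chi\le1$, equal to $1$ for $\frac18\le|\xi|\le8$ and supported in $\frac1{16}\le|\xi|\le16$. Put
\[
\omega_0(\xi)=\tfrac12\jb\xi\chi(\xi/\la),\qquad\omega_j(\xi)=\xi_j\chi(\xi/\la)\quad(j=1,2),
\]
and define
\[
H[f]=\frac12\sum_{j=0}^2\big(f^j\omega_j(D)+\omega_j(D)f^j\big),\qquad U_<=\sum_{\mu\le\la_*}U_\mu,\qquad H=H[U_<].
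\]
The scalar operator $H$ is bounded and self-adjoint on $L^2$.

\begin{proposition}\label{NF2}
Let $U$ solve \eqref{sys} with $\theta=0$, and let $\la\ge2^{10}$. Let $b$ be a scalar symbol supported in $\la/2\le|\xi|\le2\la$ with $|\pa^\alpha b|\ls_\alpha\la^{-|\alpha|}$. Then there is a function $\tV$, with Fourier support in $\la/4\le|\xi|\le4\la$, such that
\[
\tV=b(D)W^++\cQ_\la[\mu_1^4],\qquad(\pt+i\La+iH)\tV=\cC_\la[\mu_1\mu_2^5].
\]
\end{proposition}

Here no power of the largest frequency appears. Both propositions are proved in the Appendix.

\section{Local Wellposedness and Linear Estimates}

We use the standard theory of symmetric hyperbolic systems (\cite{Kato}, \cite[Chapter 16]{Taylor}).

\begin{theorem}\label{local}
For $U_0\in H^s$ with $s\ge3$, system \eqref{sys} has a unique maximal solution $U\in C([0,T^*);H^s)$. The time $T^*$ does not depend on $s$. If it is finite, then $\|U(t)\|_{H^3}$ is unbounded. Any two solutions satisfy
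\[
\|(U-U')(t)\|_{L^2}\le\|U_0-U_0'\|_{L^2}\exp\Big(C\int_0^t\|\nabla U\|_{L^\infty}+\|\nabla U'\|_{L^\infty}\Big).
\]
\end{theorem}

The kernel $\cK_\mu(t,x)$ of $e^{-it\La}\tilde\psi_\mu(D)^2$ obeys the dispersive estimate
\be\label{disp}
|\cK_\mu(t,x)|\ls\mu^2\jb t^{-1};
\ee
see \cite[Corollaries 2.36 and 2.38]{NS} or \cite[Lemma 2.1]{HY}. Define
\[
\|Z\|_S=\|Z(0)\|_{L^2}+\|(\pt+i\La)Z\|_{L^1L^2}.
\]
If $Z$ has Fourier support in that of $\psi_\mu$, then \eqref{disp} and \cite{KT} give the Strichartz estimates
\be\label{Str}
\|Z\|_{L^qL^r}\ls\mu^{2/q}\|Z\|_S,\qquad\frac1q+\frac1r=\frac12,\quad2<q\le\infty.
\ee

Our substitute for the endpoint $q=2$ is as follows. Let $\gamma_\mu=(10\mu)^{-2}$, and for $(t_0,x_0)\in\R^3$ let
\[
\Gamma_\mu(t_0,x_0)=\{(t,x):0\le t\le T,\ |t-t_0|\ge1,\ |x-x_0|\le(1-\gamma_\mu)|t-t_0|\}.
\]
We measure how much of a function lies inside these cones by
\[
[f]_\mu^2=\sup_{t_0,x_0}\ \gamma_\mu^2\iint_{\Gamma_\mu(t_0,x_0)}\frac{|f(t,x)|^2}{|t-t_0|}\,dx\,dt.
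\]

\begin{proposition}\label{schur}
If $Z$ has Fourier support in that of $\psi_\mu$, then for every $f$, uniformly in $T$,
\[
\big\||Z||f|\big\|_{L^2L^2}\ls\mu^3\|Z\|_S\big(\|f\|_{L^\infty L^2}+[f]_\mu\big).
\]
\end{proposition}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to bound the operator $Pg=|f|e^{-it\La}\tilde\psi_\mu(D)g$ from $L^2$ to $L^2L^2$. With $z=(t,x)$, the kernel of $PP^*$ is $|f(z)|\cK_\mu(z-z')|f(z')|$. We use $|\cK_\mu(-z)|=|\cK_\mu(z)|$ and
\[
2|f(z)f(z')||h(z)h(z')|\le|f(z)|^2|h(z')|^2+|f(z')|^2|h(z)|^2
\]
to obtain
\[
\|P\|^2\le\sup_{t_0,x_0}\int_0^T\!\!\int|\cK_\mu(t-t_0,x-x_0)||f(t,x)|^2\,dx\,dt.
\]
By \eqref{disp}, the cone $\Gamma_\mu(t_0,x_0)$ contributes $O(\mu^6[f]_\mu^2)$, and the slab $|t-t_0|\le1$ contributes $O(\mu^2\|f\|_{L^\infty L^2}^2)$.

For $|\xi|\le4\mu$ we have $|\xi|/\jb\xi\le1-2\gamma_\mu$. Hence, if $|x|\ge(1-\gamma_\mu)|t|$, the phase $x\cdot\xi-t\jb\xi$ has gradient at least $\gamma_\mu|t|$, while its higher derivatives are $O(|t|)$. Two integrations by parts give $|\cK_\mu(t,x)|\ls\mu^2\gamma_\mu^{-4}t^{-2}\ls\mu^{10}t^{-2}$. The remaining region therefore contributes at most
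\[
C\|f\|_{L^\infty L^2}^2\int_1^\infty\min(\mu^2t^{-1},\mu^{10}t^{-2})\,dt\ls\mu^2\log(2\mu)\|f\|_{L^\infty L^2}^2.\qedhere
\]
\end{proof}

\section{Global Existence and Asymptotic Behavior with Zero Relative Vorticity}

In this section $\theta=0$, $s>11$, and $\delta:=\|U_0\|_{H^s}>0$. For small data this is comparable to the $\delta$ of Theorem \ref{main}. We use the frequency envelope (\cite{Tao})
\[
c_\la=\delta^{-1}\sum_\nu\min\Big(\frac\la\nu,\frac\nu\la\Big)\nu^s\|(U_0)_\nu\|_{L^2},\qquad\ka_\la=\la^{-s}c_\la.
\]
Then $\sum c_\la^2\ls1$, $\|(U_0)_\la\|_{L^2}\le\delta\ka_\la$, and $c_\mu\le\max(\mu/\la,\la/\mu)c_\la$. In particular,
\be\label{env}
\ka_\la\ls\la^{-s},\qquad\sum_{\mu\gtrsim\la}\mu^a\ka_\mu\ls\la^a\ka_\la\quad(0\le a\le5).
\ee
Let $M_\la=\sup_{\mu\le\la_*}[U_\la]_\mu$ for $\la\ge2^{10}$, and $M_\la=0$ otherwise. The size of the solution on $[0,T]$ is measured by
\[
X=X(T):=\delta+\sup_\la\ka_\la^{-1}\Big(\|U_\la\|_{L^\infty L^2}+\la^{-4}\|U_\la\|_{L^{9/4}L^{18}}+M_\la\Big).
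\]
Interpolation gives
\be\label{interp}
\|U_\la\|_{L^qL^r}\le X\la^{9/q}\ka_\la,\qquad\frac1q+\frac1r=\frac12,\quad\frac94\le q\le\infty.
\ee
By Bernstein's inequality and the cases $q=3,\infty$, the function $A(t):=\sum_\mu\mu^5\|U_\mu(t)\|_{L^\infty}$ satisfies
\be\label{A}
\|A\|_{L^3(0,T)}+\|A\|_{L^\infty(0,T)}\ls X.
\ee

\begin{theorem}\label{global}
If $\delta$ is sufficiently small, then the solution of \eqref{sys} is global, and $X(T)\ls\delta$ for all $T$.
\end{theorem}

\begin{proof}
Suppose first that $U_0\in H^\infty$. Each dyadic term in $X$ is continuous in $T<T^*$. Since $c_\la\ge c_1/\la>0$, these terms tend to zero as $\la\to\infty$, locally uniformly in $T$. So $X$ is continuous, and $X(0)\le2\delta$.

As long as $X\le1$, Lemmas \ref{low} and \ref{high} below give $X\ls\delta+X^{3/2}$. (The first lemma also covers the $L^\infty L^2$ norm for $\la<2^{10}$.) By continuity, $X\ls\delta$ on $[0,T^*)$. This bounds $\|U\|_{H^s}$, so $T^*=\infty$.

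In general, replace $(\rho_0,u_0)$ by $\varphi(D/n)(\rho_0,u_0)$, which again has zero relative vorticity. The corresponding data for \eqref{sys} converge to $U_0$ in $H^s$, and so their envelopes converge. By Theorem \ref{local}, the solutions converge to $U$ in $C([0,T];L^2)$ for each $T<T^*$. Every dyadic bound passes to the limit. Thus $X\ls\delta$ for $U$ as well, and $T^*=\infty$.
\end{proof}

In the next three lemmas we assume $X\le1$. We write $U_\la=2\re Z_\la+N_\la$. By Proposition \ref{NF1} and \eqref{QY}, $N_\la=\cQ_\la[\mu_1^3\mu_2]$.

\begin{lemma}\label{low}
For all $\la$,
\begin{gather*}
\|Z_\la\|_S\ls(\delta+X^2)\la^3\ka_\la,\qquad\|N_\la\|_{L^2L^\infty}\ls X^2\la^4\ka_\la,\\
\|U_\la\|_{L^\infty L^2}+\|U_\la\|_{L^{9/4}L^{18}}\ls(\delta+X^2)\la^4\ka_\la.
\end{gather*}
\end{lemma}

\begin{proof}
In the cubic terms, place the two lower frequencies in $L^{9/4}L^{18}$ and the highest in $L^9L^{18/7}$. By \eqref{interp} and \eqref{env},
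\[
\|\cC_\la[\mu_2^3\mu_3^2]\|_{L^1L^2}\ls X^3\sum\mu_1^{4-s}\mu_2^{7-s}\mu_3^3\ka_{\mu_3}\ls X^3\la^3\ka_\la.
\]
For the quadratic terms we have
\be\label{quad}
\|\cQ_\la[\mu_1^3\mu_2](t)\|_{L^2}\ls A(t)X\la\ka_\la.
\ee
These two bounds give the estimate for $Z_\la$.

Next, $\|U_\mu\|_{L^4L^\infty}\ls X\mu^{11/4}\ka_\mu$ by Bernstein's inequality and \eqref{interp}. Applying this to both factors gives the estimate for $N_\la$. Using $L^{9/4}L^{18}\times L^\infty L^\infty$ instead, we get $\|N_\la\|_{L^{9/4}L^{18}}\ls X^2\la^2\ka_\la$. The last assertion now follows from \eqref{Str} and \eqref{quad}, because $3+\frac89<4$.
\end{proof}

\begin{lemma}\label{bil}
For all $\mu$ and $\la$,
\[
\cB(\mu,\la):=\sup_{y\in\R^2}\big\||U_\mu(t,x-y)||U_\la(t,x)|\big\|_{L^2L^2}\ls X^2\mu^{6-s}\ka_\la.
\]
\end{lemma}

\begin{proof}
If $\mu>2^{-10}\la$, then \eqref{interp} with $q=r=4$ gives the bound $X^2\mu^{9/4}\ka_\mu\la^{9/4}\ka_\la$, which suffices. Otherwise write $U_\mu=2\re Z_\mu+N_\mu$. The norm $\|\cdot\|_S$ is translation invariant, so Proposition \ref{schur} yields
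\[
\cB(\mu,\la)\ls\big(\mu^3\|Z_\mu\|_S+\|N_\mu\|_{L^2L^\infty}\big)X\ka_\la.
\]
Now apply Lemma \ref{low} and $\delta\le X\le1$.
\end{proof}

\begin{lemma}\label{high}
For $\la\ge2^{10}$,
\[
\|U_\la\|_{L^\infty L^2}+M_\la\ls(\delta+X^{3/2})\ka_\la.
\]
\end{lemma}

\begin{proof}
Let $v(\xi)=\xi/\jb\xi$ be the group velocity. Put $V=V_0=W^+_\la$ and $V_k=v_k(D)V$ for $k=1,2$. Proposition \ref{NF2} provides $\tV_k=V_k+R_k$ for $k=0,1,2$, with
\be\label{eqV}
(\pt+2i\omega_0(D)+iH)\tV_k=G_k=\cC_\la[\mu_1\mu_2^5].
\ee
Here we used that $\La=2\omega_0(D)$ on the Fourier support of $\tV_k$. Placing the highest frequency in $L^2$ and the others in $L^\infty$, we find at each time that
\be\label{RG}
\|R_k\|_{L^2}+\|Y_\la\|_{L^2}\ls AX\ka_\la,\qquad\|G_k\|_{L^2}\ls A^2X\ka_\la.
\ee

\emph{Step 1. Energy estimate.} Since $V_l=\cL(U_\la)$, the Cauchy--Schwarz inequality and Lemma \ref{bil} give
\[
\iint|G_k||V_l|\ls\sum\mu_1\mu_2^5\,\cB(\mu_1,\mu_3)\cB(\mu_2,\la)\ls X^4\ka_\la\sum\mu_1^{7-s}\mu_2^{11-s}\ka_{\mu_3}.
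\]
The last sum is $O(\ka_\la)$, because $s>11$ and $\mu_3\gtrsim\la$. Also $\iint|G_k||R_l|\ls X^2\ka_\la^2\int A^3\,dt$ by \eqref{RG}. In view of \eqref{A},
\be\label{quartic}
\int_0^T\!\!\int|G_k||\tV_l|\,dx\,dt\ls X^4\ka_\la^2\qquad(0\le k,l\le2).
\ee
The operator $2\omega_0(D)+H$ is self-adjoint, so $\frac d{dt}\|\tV_k\|_{L^2}^2=2\re\jb{G_k,\tV_k}$. Together with \eqref{RG} and $U_\la=2\re V+Y_\la$, this proves
\be\label{energy}
\|\tV_k\|_{L^\infty L^2}+\|V_k\|_{L^\infty L^2}+\|U_\la\|_{L^\infty L^2}\ls\mathcal E:=(\delta+X^{3/2})\ka_\la.
\ee

\emph{Step 2. Propagation estimate.} Fix $(t_0,x_0)$, and put $\tau=t-t_0$ and $y=(x-x_0)/\tau$. We claim that
\be\label{prop}
\int_{[0,T]\cap\{|\tau|\ge1\}}\int_{|y|\le1}|v(D)V-yV|^2\,dx\,\frac{dt}{|\tau|}\ls\mathcal E^2.
\ee
We need two commutator bounds. Suppose that $p$ is supported in $|\xi|\sim\la$ and $|\pa^\alpha p|\ls\la^{1-|\alpha|}$. Its kernel has $n$-th absolute moment $O(\la^{1-n})$. Taylor expansion of a function $a(x)$ then gives, in operator norm on $L^2$,
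\be\label{comm}
\|[p(D),a]\|\ls\|\nabla a\|_{L^\infty},\qquad\|i[p(D),a]-\nabla a\cdot(\nabla p)(D)\|\ls\|\nabla^2a\|_{L^\infty}.
\ee
This applies to the $\omega_j$. It also applies to $v_k$ and $\jb\xi^{-2}$ after multiplication by $\chi(\xi/\la)$, which does not change their action on $V$.

Let $\phi(y)=\jb y$, and denote its derivatives by subscripts. Define
\[
a_0=\phi-y\cdot\nabla\phi=\jb y^{-1},\qquad a_k=\phi_k=y_k\jb y^{-1}\quad(k=1,2),
\]
\[
I(t)=\sum_{k=0}^2\re\jb{a_k\tV_k,\tV_0}.
\]
We have $|\pt a_k|\ls|\tau|^{-1}$ and $|\nabla_x^na_k|\ls|\tau|^{-n}$ for $n\ge0$. In particular $|I|\ls\mathcal E^2$. By \eqref{eqV},
\[
I'=\sum_k\re\Big(\big\langle(\pt a_k+i[2\omega_0(D)+H,a_k])\tV_k,\tV_0\big\rangle+\jb{a_kG_k,\tV_0}+\jb{a_k\tV_k,G_0}\Big).
\]
Since $a_k$ commutes with multiplication by $U_<$, \eqref{comm} gives $\|[H,a_k]\|\ls A/|\tau|$. Up to $O(\tau^{-2})$, we may replace $i[2\omega_0(D),a_k]$ by $\nabla_xa_k\cdot v(D)$. By \eqref{RG}, we may then replace $\tV_k$ by $V_k$ at the cost $O(AX^2\ka_\la^2/|\tau|)$. Thus
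\[
I'=\sum_k\re\big\langle(\pt a_k+\nabla_xa_k\cdot v(D))V_k,V\big\rangle+\mathrm{Err},
\]
\[
|\mathrm{Err}|\ls\frac{\mathcal E^2}{\tau^2}+\frac{AX^2\ka_\la^2}{|\tau|}+\sum_{k,l}\int|G_k||\tV_l|\,dx.
\]
H\"older's inequality and \eqref{A} give $\int_{|\tau|\ge1}A|\tau|^{-1}dt\ls X$. With \eqref{quartic}, this shows that $\int_{|\tau|\ge1}|\mathrm{Err}|\,dt\ls\mathcal E^2$.

Summing over repeated indices $j,k\in\{1,2\}$, we compute
\[
\tau\pt a_0=y_jy_k\phi_{jk},\quad\tau\pa_ja_0=-y_k\phi_{jk},\quad\tau\pt a_k=-y_j\phi_{jk},\quad\tau\pa_ja_k=\phi_{jk}.
\]
So the main term of $I'$ equals
\begin{multline*}
\frac1\tau\re\big\langle\phi_{jk}\big(v_j(D)v_k(D)-2y_jv_k(D)+y_jy_k\big)V,V\big\rangle\\
=\frac1\tau\big\langle\phi_{jk}(v_k(D)-y_k)V,(v_j(D)-y_j)V\big\rangle+O(\tau^{-2}\mathcal E^2),
\end{multline*}
where the error comes from $[v_j(D),\phi_{jk}]$. The matrix $(\phi_{jk})$ is positive everywhere, and uniformly so for $|y|\le1$. Integrating separately over $\tau\ge1$ and $\tau\le-1$ proves \eqref{prop}.

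\emph{Step 3. Minimal velocity.} Let $\mu\le\la_*$ and $\gamma=\gamma_\mu$, so that $256\la^{-2}\le\gamma/4$. Choose a cutoff $0\le\beta(y)\le1$ which equals $1$ for $|y|\le1-\gamma$, vanishes for $|y|\ge1-\gamma/2$, and has $|\nabla_x\beta|\ls(\gamma|\tau|)^{-1}$. Since $|v|^2=1-\jb\xi^{-2}$, \eqref{comm} yields
\[
\|\beta v(D)V\|_{L^2}^2=\|\beta V\|_{L^2}^2-\big\langle\La^{-2}\chi(D/\la)\beta V,\beta V\big\rangle+O\Big(\frac{\mathcal E^2}{\gamma|\tau|}\Big).
\]
The norm of $\La^{-2}\chi(D/\la)$ is at most $\gamma/4$. Therefore
\[
\|\beta v(D)V\|_{L^2}\ge(1-\gamma/4)\|\beta V\|_{L^2}-C\mathcal E(\gamma|\tau|)^{-1/2}.
\]
On the other hand, $\|\beta yV\|_{L^2}\le(1-\gamma/2)\|\beta V\|_{L^2}$. The triangle inequality gives
\[
\gamma^2\|\beta V\|_{L^2}^2\ls\|\beta(v(D)-y)V\|_{L^2}^2+\frac{\mathcal E^2}{\gamma|\tau|}.
\]
Integrate this against $dt/|\tau|$ over $|\tau|\ge1/\gamma$, using \eqref{prop}. For $1\le|\tau|\le1/\gamma$, use \eqref{energy} and $\gamma^2\log(1/\gamma)\ls1$ instead. We obtain $[V]_\mu\ls\mathcal E$.

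Finally, \eqref{RG} gives $[Y_\la]_\mu^2\ls X^2\ka_\la^2\|A\|_{L^3}^2\ls\mathcal E^2$. Hence $M_\la\ls\mathcal E$.
\end{proof}

\begin{theorem}\label{asym}
For the solution of Theorem \ref{global}, there is $U^\infty\in H^s$ with $\Pi_0U^\infty=0$ such that
\[
\lim_{t\to\infty}\|(\rho,u)(t)-e^{-tL}U^\infty\|_{H^s}=0.
\]
\end{theorem}

\begin{proof}
Each $\|U_\mu(t)\|_{L^\infty}$ is Lipschitz in $t$ and belongs to $L^3(0,\infty)$, so it tends to zero. The series defining $A$ converges uniformly, hence $A(t)\to0$. By \eqref{quad} and \eqref{QY}, $Z_\la-W^+_\la$ and $Y_\la$ tend to zero in $L^2$.

The proof of Lemma \ref{low} uses only \eqref{interp}, so it applies to $U$. Thus $(\pt+i\La)Z_\la\in L^1([0,\infty);L^2)$, and $e^{it\La}Z_\la(t)$ converges in $L^2$. Consequently
\[
e^{tL}U_\la(t)=2\re\big(e^{it\La}W^+_\la(t)\big)+Y_\la(t)
\]
converges in $L^2$ to an element of the kernel of $\Pi_0$. Since $\la^s\|U_\la(t)\|_{L^2}\ls\delta c_\la$ with $\sum c_\la^2<\infty$, dominated convergence shows that $e^{tL}U(t)$ converges in $H^s$. Lastly, $\|\rho-m\|_{H^s}\ls A(t)\|m\|_{H^s}\to0$.
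\end{proof}

The condition $\Pi_0U^\infty=0$ says that the linear solution $e^{-tL}U^\infty$ has zero relative vorticity. Together with \eqref{A}, this completes the proof of Theorem \ref{main}.

\section{Lifespan of Classical Solutions with General Initial Data}

We now prove Theorem \ref{life}. Note that $\ep\ls\delta$ is small. As in \cite[Section 5]{CX}, we compare $U$ with the solution $\Uw=(m^{\rm w},u^{\rm w})$ of \eqref{sys} whose initial height perturbation and velocity are
\[
(I-\Pi_0)(\rho_0,u_0)=(\rho_0,u_0)+(1,\nabla^\perp)\La^{-2}\theta|_{t=0}.
\]
These data have zero relative vorticity and size $O(\delta)$ in $H^{k+1,k}$. By \cite[Theorem 4.1 and (5.3)]{CX}, such a solution is global and satisfies
\be\label{decay}
\|\Uw(t)\|_{H^4}\ls\delta,\qquad\|\Uw(t)\|_{W^{4,\infty}}\ls\frac\delta{1+t}.
\ee
The difference $E=U-\Uw$ solves
\be\label{eqE}
\pt E+LE=Q(\Uw,E)+Q(E,\Uw)+Q(E,E).
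\ee
Put $e(t)=\|E(t)\|_{H^3}$ and $y(t)=\int_0^t\|\nabla E\|_{L^\infty}$. Then $e(0)\ls\ep$. The usual energy inequality $e'\ls(\|\nabla E\|_{L^\infty}+\|\Uw\|_{W^{4,\infty}})e$ gives
\be\label{gron}
e(t)\ls\ep(1+t)^{C\delta}\exp(Cy(t)).
\ee

Let $T\le c_*\ep^{-1}\log\log(1/\ep)$ with $c_*\le1$, so that $T\le\ep^{-1.01}$. Assume that $e\le\ep^{9/10}$ on $[0,T]$. By Theorem \ref{local} and continuity, it suffices to improve this bound by a factor of two. The function $g=(\delta(1+t)^{-1}+e)e$ satisfies $\int_0^Tg\ls\ep^{3/4}$.

\emph{Step 1. The wave part.} The right side of \eqref{eqE} is $O(g)$ in $H^2$. By \eqref{Str} with $(q,r)=(3,6)$ and Bernstein's inequality, $\|\nabla\Pi_\pm E_\la\|_{L^3L^\infty}\ls\ep^{3/4}$. Also $\|\nabla\Pi_\pm E_\la\|_{L^\infty}\ls e/\la$. Using the first bound for $\la\le1/\ep$ and the second for $\la>1/\ep$, we get
\[
\|\nabla\Pi_\pm E\|_{L^1L^\infty}\ls T^{2/3}\ep^{3/4}\log(1/\ep)+T\ep^{19/10}\ls1.
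\]

\emph{Step 2. The vortical part.} By \eqref{WY} and $\|m^2-(m^{\rm w})^2\|_{H^2}\ls g$,
\[
\|\nabla\Pi_0E\|_{L^\infty}\ls\sum_\la\|\theta_\la\|_{L^\infty}+g.
\]
Let $\cX(t,\cdot)$ be the flow of $u$, and let $\ell(t)=2+\|(\nabla\cX)^{-1}\|_{L^\infty}$. By \eqref{RSW} and \eqref{theta}, $\theta/(1+\rho)$ is constant along the flow. Since $H^2\subset C^{1/2}$ and $\rho$ is small in $C^1$, we have $\|\theta\|_{L^\infty}\ls\ep$ and $\|\theta\|_{C^{1/2}}\ls\ep\ell^{1/2}$. Hence $\|\theta_\la\|_{L^\infty}\ls\ep\min(1,(\ell/\la)^{1/2})$. Summing in $\la$ and using Step 1, we find
\be\label{yl}
y(t)\ls1+\ep\int_0^t\log\ell.
\ee

\emph{Step 3. The deformation of the flow.} A direct use of \eqref{decay} would put a term $\delta\log t$ into $\log\ell$. We avoid it by subtracting the displacement caused by the waves, as in Lagrangian mean theory \cite{AM}. From $I=\Pi_0-\La^{-2}L^2$ and \eqref{sys},
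\[
\Uw=\pt(\La^{-2}L\Uw)+\Pi_0\Uw-\La^{-2}LQ(\Uw,\Uw).
\]
The operators $\La^{-2}$ and $\nabla\La^{-2}$ have integrable kernels, and $\Pi_0\Uw$ is quadratic by \eqref{WY}. Taking velocity components, we obtain $u^{\rm w}=\pt\zeta+r$ with
\[
\|\zeta\|_{W^{2,\infty}}\ls\frac\delta{1+t},\qquad\|\nabla r\|_{L^\infty}\ls\frac{\delta^2}{(1+t)^2}.
\]
The Jacobian matrix obeys $\pt\nabla\cX=\nabla u(t,\cX)\nabla\cX$. Therefore $J=(I-\nabla\zeta(t,\cX))\nabla\cX$ satisfies $\pt J=B(t,\cX)\nabla\cX$, where
\[
B=\nabla r+\nabla(u-u^{\rm w})-(u\cdot\nabla)\nabla\zeta-\nabla\zeta\,\nabla u.
\]
We have $|B|\ls\|\nabla E\|_{L^\infty}+\delta^2(1+t)^{-2}+g$ and $|\nabla\zeta|\le1/2$. Gronwall's inequality for $J^{-1}$ gives $\log\ell\ls1+y$.

Inserting this in \eqref{yl}, we get $1+y(t)\le C_1\exp(C_1\ep t)$, with $C_1\ge1$ independent of $c_*$. Choose $c_*=1/(2C_1)$. Then $y\le C_1(\log(1/\ep))^{1/2}$ on $[0,T]$, and \eqref{gron} yields
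\[
e\le C\ep^{1-C\delta}\exp\big(C(\log(1/\ep))^{1/2}\big)\le\tfrac12\ep^{9/10}
\]
if $\delta_0$ is small enough. Theorem \ref{life} follows. \qed

\section{Appendix: Proof of Propositions \ref{NF1} and \ref{NF2}}

In the symbol of a bilinear operator, $\eta$ is the frequency of the first argument and $\xi$ that of the second. Let $\|a\|_\cM$ be the total variation of the inverse Fourier transform of $a$. An operator with symbol $a$ has the form $\|a\|_\cM\cL$. This norm is submultiplicative, and it does not increase under linear substitutions in the variables. For signs $\sigma,\sigma'$ put
\[
\Phi_{\sigma\sigma'}(\eta,\xi)=\jb{\xi+\eta}-\sigma\jb\eta-\sigma'\jb\xi.
\]
We begin with a variant of \cite[Lemma 5.1]{IP}.

\begin{lemma}\label{symb}
Let $\mu\le\nu$, and let $\tp^\alpha$ denote a product of $|\alpha|$ of the operators $\mu\pa_{\eta_j}$, $\nu\pa_{\xi_j}$.
\begin{itemize}
\item[(i)] If $a$ is supported in $\{|\eta|\ls\mu,\,|\xi|\ls\nu\}$ and $|\tp^\alpha a|\ls R^{|\alpha|}$ for $|\alpha|\le3$, where $R\ge1$, then $\|a\|_\cM\ls R^2$.
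\item[(ii)] If $\jb\eta\sim\mu$ and $\jb\xi\sim\nu$, then $|\tp^\alpha\Phi_{\sigma\sigma'}^{-1}|\ls_\alpha\mu^{1+|\alpha|}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), rescale the support to unit size in $\R^4$ and split the integral of $|\check a|$ at radius $R$. This gives $\|\check a\|_{L^1}\ls R^2\|a\|_{L^2}+R^{-1}\|\nabla^3a\|_{L^2}\ls R^2$.

For (ii), the product of the four phases is $(2\xi\cdot\eta-1)^2-4\jb\xi^2\jb\eta^2=-\mathcal D$, where
\[
\mathcal D=3+4(|\xi|^2+\xi\cdot\eta+|\eta|^2)+4(\xi\wedge\eta)^2\sim\nu^2+(\xi\wedge\eta)^2.
\]
The first derivatives $\tp\mathcal D$ are $O(\nu^2+\mu\nu|\xi\wedge\eta|)=O(\mu\mathcal D)$. The higher ones are $O(\mu^2\nu^2)=O(\mu^2\mathcal D)$. Hence $|\tp^\alpha\mathcal D^{-1}|\ls\mu^{|\alpha|}\nu^{-2}$.

Next, we have
\[
|\tp^\alpha\Phi_{\sigma+}|\ls\mu^{1+|\alpha|},\qquad|\tp^\alpha\Phi_{\sigma-}|\ls\nu\mu^{|\alpha|}.
\]
For $\mu\sim\nu$ this holds because all derivatives of $\jb\cdot$ are bounded. For $\mu\ll\nu$ it follows from $\jb{\xi+\eta}-\jb\xi=\int_0^1\eta\cdot v(\xi+t\eta)\,dt$. So the $\tp^\alpha$ derivative of a product of three of the phases is $O(\nu^2\mu^{1+|\alpha|})$. Dividing such a product by $\mathcal D$ proves (ii).
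\end{proof}

Given a bilinear operator $F$ with symbol $f$, define
\[
F^\sharp(U,U')=\sum_{\sigma,\sigma'=\pm}F_{\sigma\sigma'}(\Pi_\sigma U,\Pi_{\sigma'}U'),
\]
where $F_{\sigma\sigma'}$ has symbol $if/\Phi_{\sigma\sigma'}$. Write $Q=Q(U,U)$. By \eqref{WY},
\be\label{homol}
\begin{split}
F(U,U)+(\pt+i\La)F^\sharp(U,U)={}&F(Y,U)+F(W,Y)\\&+F^\sharp(Q,U)+F^\sharp(U,Q).
\end{split}
\ee
Say that $F$ has weight $w(\mu,\nu)$ if it is of the form $w\cL$ on arguments of frequencies $\mu$ and $\nu$. By Lemma \ref{symb} and the symmetry between $\eta$ and $\xi$, the operator $F^\sharp$ then has weight $w\min(\mu,\nu)^3$.

On the right of \eqref{homol}, we use the following labels. The argument $Q$ or $Y$ has frequency $\nu$, and is expanded by \eqref{QY} into factors of frequencies $\nu_1\le\nu_2$. The other argument has frequency $\mu$. The increasing rearrangement of $\mu,\nu_1,\nu_2$ is $\mu_1\le\mu_2\le\mu_3$. Then
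\be\label{count}
\nu\ls\nu_2,\qquad\min(\mu,\nu_2)\le\mu_2,\qquad\text{and $\nu_1\sim\nu_2$ unless $\nu_2\ls\nu$.}
\ee
In every term below, the frequency localization of $F$ forces $\mu_3\gtrsim\la$.

\begin{proof}[Proof of Proposition \ref{NF1}]
Take $F=\psi_\la(D)\Pi_+Q$, which has weight $\max(\mu,\nu)$, and let $Z_\la=W_\la^++F^\sharp(U,U)$. Then $F^\sharp(U,U)=\cQ_\la[\mu_1^3\mu_2]$, and $(\pt+i\La)Z_\la$ is the right side of \eqref{homol}. By \eqref{count}, each of its four terms has weight at most
\[
\nu_2\sum_{\nu\ls\nu_2}\min(\mu,\nu)^3\max(\mu,\nu)\ls\mu_2^3\mu_3^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{NF2}]
\emph{Step 1. Paralinearization.} In this step, $b$ may be supported in $\la/8\le|\xi|\le8\la$. Let $p=b\Pi_+$ and $U_>=U-U_<$. Since $p(D)Q(U_<,U_<)=0$,
\be\label{para}
p(D)Q(U,U)=-iHp(D)U+F(U,U),
\ee
where
\begin{align*}
F(U,U')&=\sum_{\mu\le\la_*}F_\mu(U_\mu,U')+p(D)Q(U_>,U'_>),\\
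F_\mu(U_\mu,U')&=p(D)\{Q(U_\mu,U')+Q(U',U_\mu)\}+iH[U_\mu]p(D)U'.
\end{align*}
We call $p(D)Q(U_>,U'_>)$ the balanced part. Only comparable frequencies $\gtrsim\la$ contribute to it.

Let $f_\mu$ be the symbol of $F_\mu$ multiplied by $\tilde\psi_\mu(\eta)$. On its support, $|\eta|\le\la/256$ and $\xi$ is within $\la/256$ of the support of $b$. We claim that, with $\nu=\la$ in the definition of $\tp$,
\be\label{fmu}
|\tp^\alpha f_\mu|\ls_\alpha\mu.
\ee
This is clear for the term $p(D)Q(U',U_\mu)$. For the other two terms, write $Q(U,U')=\sum_jU^jq_j(D)U'$, where $q_0(D)=-\frac12(L-K)$ and $q_j(\xi)=-i\xi_j$ for $j=1,2$. The coefficient of the Fourier transform of $U_\mu^j$ is
\[
[p(\xi+\eta)-p(\xi)]q_j(\xi)+\tfrac i2[\omega_j(\xi+\eta)-\omega_j(\xi)]p(\xi)+p(\xi)\big(q_j(\xi)+i\omega_j(\xi)\big).
\]
The first two terms satisfy \eqref{fmu} by Taylor's formula. The last one vanishes for $j=1,2$. For $j=0$ it equals $\frac12p(\xi)K$, because $\Pi_+L=i\La\Pi_+$. This proves \eqref{fmu}.

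Thus $F$ has weight $\min(\mu,\nu)$. It vanishes unless the second frequency is $\gtrsim\la$ and the first is at most comparable to the second.

\emph{Step 2. Terms without loss of derivatives.} Now let $b$ be as in the proposition, and set $\tV=p(D)U+F^\sharp(U,U)$. This function has the stated Fourier support, and $F^\sharp(U,U)=\cQ_\la[\mu_1^4]$. By \eqref{para} and \eqref{homol},
\[
(\pt+i\La+iH)\tV=F(Y,U)+F(W,Y)+F^\sharp(Q,U)+F^\sharp(U,Q)+iHF^\sharp(U,U).
\]
The terms containing $Y$ have weight $\sum_{\nu\ls\nu_2}\nu^{-1}\min(\mu,\nu)\ls\mu_2$.

In $F^\sharp(Q,U)$ and in the balanced part of $F^\sharp(U,Q)$ we have $\nu\ls\mu$. By \eqref{count}, either $\nu_2\ls\mu$ or $\nu_1\sim\nu_2$. In both cases $\nu_2\ls\mu_2$, so the weight is $\nu_2\sum_{\nu\ls\nu_2}\nu^4\ls\mu_2^5$.

Since $H[U_\nu]=\la\cL(U_\nu,\cdot)$, the balanced part of $HF^\sharp(U,U)$ has weight $\la\mu_2^4\ls\mu_2^5$.

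\emph{Step 3. The cancellation.} For $\mu\le\la_*$, it remains to treat
\[
F_\mu^\sharp(U_\mu,Q)+iHF_\mu^\sharp(U_\mu,U).
\]
Write $F^\sharp_\mu(U_\mu,\cdot)=T^+\Pi_++T^-\Pi_-$. Here $T^\pm$ is linear in $U_\mu$, with symbol $t^\pm=\sum_\sigma if_\mu\Phi_{\sigma\pm}^{-1}\Pi_\sigma(\eta)$, and $\Pi_\sigma(\eta)$ acts on $U_\mu$. On the support of $f_\mu$ we have $\Phi_{\sigma-}\sim\la$ and $|\tp^\alpha\Phi_{\sigma-}|\ls\la$. So \eqref{fmu} and Lemma \ref{symb} give
\[
\|t^-\|_\cM\ls\mu/\la,\qquad\|t^+\|_\cM\ls\mu^4,\qquad\|\nabla_\xi t^+\|_\cM\ls\mu^5/\la.
\]

The term $HT^-W^-$ has weight $\mu\ls\mu_2$. In $T^-\Pi_-Q$ we have $\nu\sim\la$, and the weight is $\mu\nu_2/\la$. This is $O(\mu_2)$ in both alternatives of \eqref{count}.

For $T^+$, apply Step 1 to a symbol $b'$ equal to $1$ on $\la/4\le|\xi|\le4\la$, and call the resulting operator $F'$. We obtain
\[
T^+\Pi_+Q+iHT^+W^+=i[H,T^+]b'(D)W^++T^+F'(U,U).
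\]
If the arguments of $F'$ have frequencies $\nu_1\le\nu_2$, then $\nu_2\gtrsim\la\ge\mu$. So the last term has weight $\mu^4\nu_1\ls\mu_2^5$.

Finally, let $\nu\le\la_*$, and let $\eta'$ be the frequency of $U_\nu$. The operator $H[U_\nu]$ has the scalar symbols $h_j(\eta',\xi)=\frac12(\omega_j(\xi)+\omega_j(\xi+\eta'))$, with $\|h_j\|_\cM\ls\la$ and $\|\nabla_\xi h_j\|_\cM\ls1$. The coefficient of the Fourier transform of $U_\nu^j$ in $[H[U_\nu],T^+]$ is
\[
[h_j(\eta',\xi+\eta)-h_j(\eta',\xi)]\,t^+(\eta,\xi)-h_j(\eta',\xi)\,[t^+(\eta,\xi+\eta')-t^+(\eta,\xi)].
\]
Multiply by $\tilde\psi_\nu(\eta')$ and write each difference as the integral of a gradient. The $\cM$ norm is then at most
\[
C\big(\mu\cdot\mu^4+\la\cdot\nu\mu^5/\la\big)\ls\nu\mu^5\le\mu_1\mu_2^5,
\]
because $\mu$ and $\nu$ are the two lowest frequencies. All terms are therefore of the form $\cC_\la[\mu_1\mu_2^5]$.
\end{proof}

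\end{document}
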